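# A Surface Law for Acceleration-Induced Excitations in Cavities of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the high-frequency spectrum of quanta created when a rigid cavity suddenly changes its acceleration, with no expansion in the acceleration. The cavity may have any smooth shape in $d$ space dimensions. It contains a scalar field of any mass with Dirichlet or Neumann walls, or, for $d=3$, the electromagnetic field. We show that the exact Bogoliubov coefficients equal an integral of radiation pressure over the walls, up to a remainder bounded independently of shape, size, mass and dimension. A surface law follows: the spectrum scales as $\Omega^{d-4}$, with a coefficient fixed by the squared normal jump of acceleration on the walls. The known inverse-cube spectrum is the case $d=1$. For a cavity starting from rest, every sufficiently high Dirichlet mode has occupation of order $\Omega^{-3}$. Grazing Neumann and transverse magnetic modes of a box instead follow a nonperturbative law $(a/\Omega)^{7/3}$.

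## 1 Introduction

The particle content of a quantum field depends on the motion of observers and of boundaries, as the Unruh effect [1] and the dynamical Casimir effect [2] show. A cavity in Born-rigid motion involves both. It has a well-defined vacuum for each constant acceleration, and a change of acceleration excites the field inside it.

Bruschi, Fuentes and Louko [3] treated this problem perturbatively in the acceleration. Friis, Lee and Louko [4] extended the expansion to Neumann, Maxwell and Dirac fields in rectangular boxes. They found that a sudden onset is perturbatively unitary in $2+1$ dimensions but not in $3+1$ or more.

Shah and Kolekar [5] went beyond small acceleration for a massless scalar in $1+1$ dimensions. For a box of length $L$ that starts from rest with acceleration $a$, they found

$$
P_n\simeq\frac{\ln^2(1+aL)}{10\pi^4n^3},\qquad P(\Omega)\simeq\frac{a^2}{10\pi^2\Omega^3}. \tag{1}
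$$

Their calculation uses the elementary modes of that conformal problem. In three dimensions they give an order-of-magnitude estimate, and for a jump between two nonzero accelerations they give the spectrum at lowest order. A recent exact study of the energy produced by acceleration jumps [6] is also one-dimensional.

In higher dimensions, radiation from plane mirrors is known for small motions [7, 8], where two-photon amplitudes are matrix elements of the radiation pressure [9]. Barbado, Báez-Camargo and Fuentes [10] formulated evolution equations for general cavities and applied them perturbatively. Boasso, Fosco, Guntsche and Mazzitelli [11] obtained the effective action of a general wall to second order in its extrinsic curvature. Products of two heat kernels have been used to compare spectral problems on closed manifolds by Avramidi [12].

In this work we allow any smooth shape, dimension and mass, and any finite jump of acceleration, including a change of direction. Our main result is

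$$
P(\Omega)\simeq\gamma\,\Omega^{d-4}\oint_{\partial D}J_\nu^2\,N_2^{3-d}\,dS . \tag{2}
$$

Here $J_\nu$ is the normal component of the jump in the wall's proper acceleration, and $N_2$ is the final redshift factor. The constant $\gamma$ depends only on the dimension, the field and the boundary condition. In three dimensions it agrees with plane-mirror perturbation theory. What is new is that the law holds at finite acceleration in a closed, curved cavity, whose modes are not known explicitly. We also obtain laws for individual modes, one of which is invisible to the small-acceleration expansion.

Section 2 describes the setup. Section 3 reduces the Bogoliubov coefficients to the walls, and Section 4 estimates the field correlations there. Section 5 derives Eq. (2) in a precise form. Section 6 treats individual modes, Section 7 gives photon counts, and Section 8 discusses the results. We set the speed of light and $\hbar$ to one.

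## 2 Fields in a Rigid Cavity

### 2.1 Setup

At the instant of the jump, the cavity is at rest and fills a bounded connected region $D\subset\mathbb R^d$. Its wall $\partial D$ is smooth, with outward normal $\boldsymbol\nu$. If the reference point $\mathbf x=0$ has constant proper acceleration $\mathbf g$, the cavity is static in the metric

$$
ds^2=-N^2dt^2+d\mathbf x^2,\qquad N=1+\mathbf g\cdot\mathbf x. \tag{3}
$$

The local proper acceleration is $\mathbf a=\nabla\ln N=\mathbf g/N$.

At $t=0$, the vector $\mathbf g$ changes from $\mathbf g_1$ to $\mathbf g_2\ne\mathbf g_1$. We assume only that $N_1,N_2>0$ on $\overline D$, so that no horizon touches the cavity. The jump of acceleration is

$$
\mathbf J=\mathbf a_2-\mathbf a_1,\qquad J_\nu=\mathbf J\cdot\boldsymbol\nu. \tag{4}
$$

We also allow a rectangular box with $\mathbf g_1,\mathbf g_2$ along one edge. Its modes extend by reflection through the side walls and are therefore smooth.

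Below, $c$ and $C$ are positive constants that may depend on $D$, $\mathbf g_1$, $\mathbf g_2$ and the mass $\mu$.

### 2.2 Mode expansions

For a scalar field let $\mathcal DA=(\nabla A,\mu A)$, with $A=0$ (Dirichlet) or $\partial_\nu A=0$ (Neumann) on the wall. For the Maxwell field let $\mathcal DA=\nabla\times A$, with $\boldsymbol\nu\times A=0$. With $\mathcal D^*$ the adjoint, the real modes of frequency $\omega>0$ satisfy

$$
N\mathcal D^*N\mathcal DA=\omega^2A,\qquad \int_D\frac{|A|^2}{N}=\frac1{2\omega}. \tag{5}
$$

We introduce the local frequency and the field strengths,

$$
\lambda=\omega/N,\qquad E=\lambda A,\qquad B=\mathcal DA,\qquad \Psi=(E,B). \tag{6}
$$

Equation (5) and the orthogonality of the modes give $\int NE_m\cdot E_{m'}=\int NB_m\cdot B_{m'}=\tfrac12\omega_m\delta_{mm'}$. Hence

$$
\hat\Psi_m=\Psi_m/\sqrt{\lambda_m}\quad\text{are orthonormal in }L^2(D). \tag{7}
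$$

A subscript 1 will denote the $m$-th initial mode, of frequency $\omega_m$. A subscript 2 will denote the $n$-th final mode, of frequency $\Omega_n$. We write $\Lambda=\lambda_1+\lambda_2$.

### 2.3 Matching conditions

The field and its momentum are continuous at $t=0$, where

$$
\phi=\sum_mA_{1m}(b_m+b_m^\dagger),\qquad \Pi=-i\sum_mE_{1m}(b_m-b_m^\dagger). \tag{8}
$$

We set the conserved zero-frequency quantities to zero. These are $\int\Pi$ for the massless Neumann field, and the wall charges and trapped fluxes for the Maxwell field. Adding an element of $\ker\mathcal D$ to $\phi$ has no effect below, because $E_2=\mathcal D^*(N_2B_2)/\Omega_n$ is orthogonal to it.

The final annihilation operators are $c_n=\int(E_2\cdot\phi+iA_2\cdot\Pi)$. Writing $c_n=\sum_m(\alpha_{nm}b_m-\beta_{nm}b_m^\dagger)$, we find

$$
\beta_{nm}=\int_D(A_2\cdot E_1-A_1\cdot E_2)=\int_D\frac{\varepsilon}{\lambda_1},\qquad \varepsilon=B_1\cdot B_2-E_1\cdot E_2. \tag{9}
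$$

The second form follows from $E_1=\mathcal D^*(B_1/\lambda_1)$ and an integration by parts. In the initial vacuum, the occupation of the $n$-th final mode is $P_n=\sum_m\beta_{nm}^2$.

## 3 The Bogoliubov Coefficients

### 3.1 Two conservation laws

The quantity $\varepsilon$ is the cross term in the energy density of two positive-frequency modes. We now construct the corresponding flux and stress.

For the scalar field put $\mathbf B=\nabla A$. Equation (5) gives

$$
\nabla E=\lambda\mathbf B-\mathbf aE,\qquad \nabla\cdot\mathbf B=\mu^2A-\lambda E-\mathbf a\cdot\mathbf B. \tag{10}
$$

Define

$$
\begin{aligned}
\mathbf S&=E_1\mathbf B_2+E_2\mathbf B_1,\\
\mathsf T&=\mathbf B_1\mathbf B_2^T+\mathbf B_2\mathbf B_1^T-(\Psi_1\cdot\Psi_2)\,I,\\
\mathbf F&=(\mathbf a_1+\mathbf a_2)E_1E_2-(\mathbf a_2\cdot\mathbf B_2)\mathbf B_1-(\mathbf a_1\cdot\mathbf B_1)\mathbf B_2 .
\end{aligned} \tag{11}
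$$

For the Maxwell field, $E$ and $B$ are divergence-free and

$$
\nabla\times E=\lambda B-\mathbf a\times E,\qquad \nabla\times B=\lambda E-\mathbf a\times B. \tag{12}
$$

In this case define

$$
\begin{aligned}
\mathbf S&=E_1\times B_2+E_2\times B_1,\\
\mathsf T&=E_1E_2^T+E_2E_1^T-B_1B_2^T-B_2B_1^T+\varepsilon I,\\
\mathbf F&=E_1\times(\mathbf a_2\times E_2)-B_1\times(\mathbf a_2\times B_2)+(1\leftrightarrow2).
\end{aligned} \tag{13}
$$

For both fields, direct differentiation yields

$$
\nabla\cdot\mathbf S=\Lambda\varepsilon-(\mathbf a_1+\mathbf a_2)\cdot\mathbf S,\qquad \nabla\cdot\mathsf T=-\Lambda\mathbf S+\mathbf F. \tag{14}
$$

The boundary conditions give, on the wall,

$$
\mathbf S\cdot\boldsymbol\nu=0,\qquad \mathsf T\boldsymbol\nu=\pm(\Psi_1\cdot\Psi_2)\,\boldsymbol\nu, \tag{15}
$$

where the lower sign applies only to the Neumann field.

For any vectors $\mathbf u,\mathbf v$, the matrix $\mathbf u\mathbf v^T+\mathbf v\mathbf u^T-(\mathbf u\cdot\mathbf v)I$ has norm $|\mathbf u||\mathbf v|$. Therefore

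$$
|\mathbf u\cdot\mathsf T\mathbf v|\le|\mathbf u||\mathbf v||\Psi_1||\Psi_2|,\qquad |\mathbf F|\le(|\mathbf a_1|+|\mathbf a_2|)|\Psi_1||\Psi_2|. \tag{16}
$$

### 3.2 Reduction to the walls

Since $\nabla\lambda_j=-\lambda_j\mathbf a_j$, we have

$$
\nabla\cdot\frac{\mathbf S}{\lambda_1\lambda_2}=\frac{\Lambda\varepsilon}{\lambda_1\lambda_2},\qquad \nabla\frac{\lambda_2}{\Lambda}=-\frac{\lambda_1\lambda_2}{\Lambda^2}\,\mathbf J .
$$

Equation (9) then becomes

$$
\beta_{nm}=\int_D\frac{\lambda_2}{\Lambda}\,\nabla\cdot\frac{\mathbf S}{\lambda_1\lambda_2}=\int_D\frac{\mathbf J\cdot\mathbf S}{\Lambda^2}. \tag{17}
$$

Next substitute $\mathbf S=(\mathbf F-\nabla\cdot\mathsf T)/\Lambda$ and integrate by parts again. The required derivatives are

$$
\nabla\mathbf J=\mathbf a_1\mathbf a_1^T-\mathbf a_2\mathbf a_2^T,\qquad \nabla\Lambda=-\Lambda\mathbf a_1-\lambda_2\mathbf J.
$$

This gives the exact decomposition $\beta_{nm}=w_{nm}+R_{nm}$, with

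$$
w_{nm}=\mp\oint_{\partial D}\frac{J_\nu\,\Psi_1\cdot\Psi_2}{(\lambda_1+\lambda_2)^3}\,dS, \tag{18}
$$

$$
R_{nm}=\int_D\left[\frac{\mathbf J\cdot\big(\mathbf F+\mathsf T(2\mathbf a_1-\mathbf a_2)\big)}{\Lambda^3}+\frac{3\lambda_2\,\mathbf J\cdot\mathsf T\mathbf J}{\Lambda^4}\right]. \tag{19}
$$

### 3.3 A uniform bound on the remainder

Let $f_p(\zeta)=\sqrt\zeta\,(1+\zeta)^{-p}$. Equation (19) has the form

$$
R_{nm}=\sum_{p=3,4}\int_D\lambda_2^{-2}f_p(\lambda_1/\lambda_2)\;\hat\Psi_1\cdot Q_p\hat\Psi_2 .
$$

The matrices $Q_p(\mathbf x)$ do not depend on the modes. By Eq. (16), $\|Q_p\|\le3|\mathbf J|(|\mathbf a_1|+|\mathbf a_2|)$.

We separate the dependence on $m$ by a Mellin transform, a standard device for Schur multipliers. Euler's beta integral gives $f_p(\zeta)=\int_{\mathbb R}\tilde f_p(u)\zeta^{-iu}du$, with

$$
|\tilde f_p(u)|=\frac{\operatorname{sech}\pi u}{2\,(p-1)!}\prod_{j=1}^{p-1}\left|j-\tfrac12-iu\right|. \tag{20}
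$$

The probability density $\operatorname{sech}\pi u$ has second, fourth and sixth moments $\frac14$, $\frac5{16}$ and $\frac{61}{64}$. Cauchy–Schwarz therefore gives

$$
\int|\tilde f_3|\le\tfrac14\sqrt{3/2}<\tfrac13,\qquad \int|\tilde f_4|\le\tfrac1{12}\sqrt{45/4}<\tfrac13 .
$$

Now $(\lambda_1/\lambda_2)^{-iu}=\omega_m^{-iu}(N_1\lambda_2)^{iu}$. The first factor is a constant phase, and the second is a phase independent of $m$. At fixed $u$ we may thus apply Bessel's inequality to the orthonormal family (7). Integrating over $u$ and adding the two terms proves our first result.

> **Wall reduction.** For every final mode,
> $$
> \Big(\sum_m|\beta_{nm}-w_{nm}|^2\Big)^{1/2}\le\frac{2}{\Omega_n^2}\,\sup_DN_2^2\,|\mathbf J|\,(|\mathbf a_1|+|\mathbf a_2|). \tag{21}
> $$
> For a cavity starting from rest with $|\mathbf g_2|=a$, the right side is $2a^2/\Omega_n^2$, for every shape, size, mass and dimension.

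The remainder is quadratic in the accelerations. Inserting inertial sine modes in Eq. (18) therefore reproduces the first-order Dirichlet coefficients of [3, 4, 5]. For example, in a massless one-dimensional box it gives $2aL\sqrt{nm}/[\pi^2(n+m)^3]$ for odd $n+m$, and zero otherwise.

## 4 Field Correlations on the Wall

To sum $w_{nm}^2$ over $m$, we need the imaginary-time correlation matrix

$$
G(\tau;x,y)=\sum_me^{-\tau\omega_m}\Psi_m(x)\Psi_m(y)^T,\qquad x,y\in\partial D. \tag{22}
$$

We write $G_1$ and $G_2$ for its initial and final versions, and put $r=|x-y|$.

### 4.1 A plane wall

Take a half-space with $N=1$ and $\mu=0$. Label the modes by the tangential wave vector $\mathbf k$ and the normal wave number $q>0$, so that $\lambda=\sqrt{k^2+q^2}$. At wall separation $\mathbf z$, the correlation matrix is

$$
W(\tau,\mathbf z)=\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\int_0^\infty\frac{dq}{\pi\lambda}\,e^{-\tau\lambda+i\mathbf k\cdot\mathbf z}\sum_{\rm pol}\psi\psi^\dagger. \tag{23}
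$$

Up to an overall phase, the wall values $\psi=(E,B)$ are as follows.

| Mode | $\psi$ |
|---|---|
| Dirichlet | $(0,\ q\boldsymbol\nu)$ |
| Neumann | $(\lambda,\ i\mathbf k)$ |
| Transverse electric (TE) | $(0,\ q\hat{\mathbf k})$ |
| Transverse magnetic (TM) | $(k\boldsymbol\nu,\ -i\lambda\,\boldsymbol\nu\times\hat{\mathbf k})$ |

For two modes with the same $\mathbf k$, let $X=\sum_{\rm pol}|\psi_1^\dagger\psi_2|^2$. Then

$$
X_{\rm D}=q_1^2q_2^2,\qquad X_{\rm N}=(\lambda_1\lambda_2+k^2)^2,\qquad X_{\rm EM}=X_{\rm D}+X_{\rm N}. \tag{24}
$$

In the Dirichlet case $W$ has one nonzero component. The method of images gives it as

$$
W_{\rm D}(\tau,\mathbf z)=\frac{2}{|S^d|}\,(\tau^2+|\mathbf z|^2)^{-(d+1)/2}, \tag{25}
$$

where $|S^d|$ is the area of the unit $d$-sphere.

### 4.2 A curved wall

In the optical metric $N^{-2}d\mathbf x^2$, the scalar operator in Eq. (5) is of Laplace type. The Maxwell modes are the coexact eigenforms of the Hodge Laplacian on one-forms in this metric, with relative boundary conditions. In each case the heat kernel is

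$$
H_t(x,y)=\sum_m2\omega_me^{-t\omega_m^2}A_m(x)A_m(y)^T+\text{terms from }\ker\mathcal D .
$$

We use the standard boundary parametrix for such heat kernels on a compact manifold with smooth boundary [13, 14, 15], in the following form. Choose boundary coordinates centred at $x$. Let $H^0_t$ be the half-space image kernel obtained by freezing the principal part at $x$ and dropping lower-order terms from the operator and the boundary condition. Then for $0<t\le1$, every $M$, and every spatial derivative $\partial^\alpha$ in the two arguments,

$$
\begin{aligned}
|\partial^\alpha H_t|&\le C\,t^{-(d+|\alpha|)/2}(1+r/\sqrt t)^{-M},\\
|\partial^\alpha(H_t-H_t^0)|&\le C\,t^{-(d+|\alpha|-1)/2}(1+r/\sqrt t)^{-M}.
\end{aligned} \tag{26}
$$

These bounds are uniform in $x,y\in\partial D$. The second applies for $r$ below a fixed chart radius $r_0$.

Let $p_t(\tau)=(4\pi t)^{-1/2}e^{-\tau^2/4t}$, so that $\int_0^\infty p_te^{-t\omega^2}dt=e^{-\tau\omega}/2\omega$. In $(E,B)$ blocks,

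$$
G=\int_0^\infty dt\begin{pmatrix}p_t\,(\mathcal D^*N\mathcal D)_xH_t/N(y)&-p_t'\,\mathcal D_yH_t/N(x)\\[2pt]-p_t'\,\mathcal D_xH_t/N(y)&p_t\,\mathcal D_x\mathcal D_yH_t\end{pmatrix}. \tag{27}
$$

Every entry contains $\mathcal D$, which removes the terms from $\ker\mathcal D$.

By Eq. (26), the $j$-th $\tau$-derivative of the integrand is bounded by

$$
C\,t^{-(d+3+j)/2}\big(1+(\tau+r)/\sqrt t\big)^{-M}.
$$

Its difference from the half-space integrand obeys this bound with an extra factor $\sqrt t$. Both bounds remain true for $t\ge1$. In that range $r$ is bounded, the differentiated cavity kernel decays exponentially in $t$, and the half-space kernel obeys the first bound by scaling. Integration over $t$ gives

$$
\begin{aligned}
|\partial_\tau^jG(\tau;x,y)|&\le C(\tau+r)^{-d-1-j},\\
\big|\partial_\tau^j\big[G(\tau;x,y)-W(N(x)\tau,\mathbf z)\big]\big|&\le C(\tau+r)^{-d-j}\qquad(r\le r_0).
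\end{aligned} \tag{28}
$$

Here $W$ refers to the tangent plane at $x$, and $\mathbf z$ is the projection of $x-y$ onto that plane. The first bound also holds for $W$, with $|\mathbf z|$ in place of $r$.

### 4.3 The occupation numbers as wall integrals

Put $P_n^w=\sum_mw_{nm}^2$, and insert $\Lambda^{-3}=\frac12\int_0^\infty\tau^2e^{-\tau\Lambda}d\tau$ in each factor. With

$$
u_j=\frac{\tau}{N_j(x)}+\frac{\sigma}{N_j(y)},
$$

we obtain

$$
P_n^w=\frac14\oint\!\!\oint dS_xdS_y\,J_\nu(x)J_\nu(y)\int_0^\infty\!\!\int_0^\infty d\tau\,d\sigma\,\tau^2\sigma^2e^{-\Omega_nu_2}\,\Psi_2(x)^TG_1(u_1;x,y)\Psi_2(y). \tag{29}
$$

To justify the exchange of sum and integrals, first include a factor $e^{-\eta\omega_m}$ and then let $\eta\downarrow0$. The left side converges monotonically, and Eq. (28) dominates the right side.

## 5 Excitation Spectrum for Arbitrary Shape and Acceleration

### 5.1 A weighted sum over modes

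Consider

$$
Z(s)=\sum_n\Omega_n^4e^{-s\Omega_n}P_n
$$

as $s\downarrow0$, and let $Z^w$ be the same sum with $P_n^w$. Summing Eq. (29) over $n$ gives

$$
Z^w(s)=\frac14\oint\!\!\oint J_\nu(x)J_\nu(y)\iint\tau^2\sigma^2\operatorname{tr}\!\big[G_1(u_1;x,y)\,G_2^{(4)}(s+u_2;x,y)^T\big], \tag{30}
$$

where $(4)$ denotes four derivatives in the first argument. With $\rho=\tau+\sigma+r$, the trace is bounded by $C\rho^{-d-1}(s+\rho)^{-d-5}$.

For $r\le r_0$ we make three replacements:

1. Replace both correlation matrices by their tangent-plane forms, using Eq. (28).
2. Replace $N_j(x)u_j=\tau+\sigma+O(r\sigma)$ by $\tau+\sigma$.
3. Replace $J_\nu(y)dS_y$ by $J_\nu(x)d^{d-1}z$.

Each changes the integrand, apart from the factor $\tau^2\sigma^2$, by at most

$$
C\rho^{-d-1}(s+\rho)^{-d-4}. \tag{31}
$$

For $r>r_0$, the original and the plane integrands are themselves bounded by (31). We may therefore extend the $\mathbf z$-integration to the whole plane.

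The radial part of the measure $\tau^2\sigma^2d\tau\,d\sigma\,d^{d-1}z$ is $\rho^{d+4}d\rho$. The total error is thus at most

$$
C\int_0^\infty\rho^3(s+\rho)^{-d-4}d\rho=O(s^{-d}).
$$

The remaining integral follows from Eq. (23) and Plancherel's theorem, with the $\tau$ and $\sigma$ integrations restoring $\Lambda^{-6}$. By homogeneity there is a constant $\gamma$ such that

$$
\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\int_0^\infty\!\!\int_0^\infty\frac{dq_1dq_2}{\pi^2\lambda_1\lambda_2}\,\frac{X\,h(\lambda_2)}{(\lambda_1+\lambda_2)^6}=\gamma\int_0^\infty\lambda^{d-4}h(\lambda)\,d\lambda \tag{32}
$$

for any nonnegative $h$. In our case $h=(N_2\lambda)^4e^{-sN_2\lambda}$, and so

$$
Z^w(s)=d!\,\gamma\mathcal A\,s^{-d-1}+O(s^{-d}),\qquad \mathcal A=\oint_{\partial D}J_\nu^2N_2^{3-d}\,dS. \tag{33}
$$

Finally, Eq. (21) and Weyl's law give

$$
\sum_{n,m}\Omega_n^4e^{-s\Omega_n}R_{nm}^2\le C\sum_ne^{-s\Omega_n}=O(s^{-d}).
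$$

By Cauchy–Schwarz,

$$
Z(s)=d!\,\gamma\mathcal A\,s^{-d-1}+O(s^{-d-1/2}). \tag{34}
$$

The number $\mathcal A$ is strictly positive. Indeed, $N_2/N_1$ is a nonconstant ratio of affine functions, so $\mathbf J=\nabla\ln(N_2/N_1)$ vanishes nowhere. The maximum of $N_2/N_1$ therefore lies on the wall, at a point where $\mathbf J$ is normal and nonzero.

### 5.2 Rectangular boxes

For a box, $J_\nu$ vanishes on the side walls. Reflecting in them produces the cylinder $[0,L]\times\mathbb T^{d-1}$, which has a smooth boundary and satisfies Eq. (28). The correlation matrix of the box is that of the cylinder plus finitely many image terms.

Let $e(x)$ be the distance from $x$ to the side walls. Every nontrivial image of $y$ is at distance at least $\max(r,e(x))$ from $x$. The image terms in the trace in Eq. (30) are consequently bounded by

$$
C\rho^{-d-1}(s+\rho)^{-d-5}\min\{1,(s+\rho)^2/e(x)^2\}.
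$$

The same bound covers the extension of an end face to the whole plane. Integrating the last factor over $x$ gives at most $C(s+\rho)$, which returns the error (31). Equation (34) therefore holds for boxes too.

### 5.3 The coefficients

For $d=1$, Eq. (32) gives

$$
\gamma=\frac1{\pi^2}\int_0^\infty\frac{\zeta\,d\zeta}{(1+\zeta)^6}=\frac1{20\pi^2}
$$

for both boundary conditions. For $d\ge2$, put $\lambda_j=k\cosh\theta_j$. Then

$$
\gamma=\frac{|S^{d-2}|}{\pi^2(2\pi)^{d-1}}\int_0^\infty\!\!\int_0^\infty\frac{Y^2\cosh^{3-d}\theta_2}{(\cosh\theta_1+\cosh\theta_2)^6}\,d\theta_1d\theta_2, \tag{35}
$$

where $Y_{\rm D}=\sinh\theta_1\sinh\theta_2$ and $Y_{\rm N}=\cosh\theta_1\cosh\theta_2+1$.

Set $\theta_{1,2}=\varphi\pm\vartheta$. Then $Y=\cosh^2\varphi\mp\cosh^2\vartheta$, with the upper sign for Dirichlet walls, and $\cosh\theta_1+\cosh\theta_2=2\cosh\varphi\cosh\vartheta$. For $d=2$, first symmetrize the integrand in $\theta_1,\theta_2$. With $I_j=\int_{\mathbb R}\operatorname{sech}^j\theta\,d\theta$, the double integral equals $(I_1I_5\mp I_3^2)/64$ for $d=2$ and $(I_2I_6\mp I_4^2)/64$ for $d=3$. The resulting values of $\gamma$ are:

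| $d$ | Dirichlet | Neumann | Maxwell |
|---|---|---|---|
| 1 | $1/(20\pi^2)$ | $1/(20\pi^2)$ | – |
| 2 | $1/(512\pi)$ | $5/(512\pi)$ | – |
| 3 | $1/(360\pi^3)$ | $11/(360\pi^3)$ | $1/(30\pi^3)$ |

The last row has the familiar ratios $1:11:12$ of the dissipative vacuum forces on a plane mirror [7, 8].

### 5.4 The spectrum in the frequency domain

Karamata's theorem [16] states that a positive measure whose Laplace transform is asymptotic to $Ks^{-p}$ as $s\downarrow0$ has distribution function asymptotic to $K\Omega^p/\Gamma(p+1)$. Applied to Eq. (34), it gives

$$
\sum_{\Omega_n\le\Omega}\Omega_n^4P_n\sim\frac{\gamma\mathcal A\,\Omega^{d+1}}{d+1}.
$$

Summation by parts yields the main result.

> **Surface law.** For each cavity and field of Section 2, and every fixed $b>1$,
> $$
> \sum_{\Omega<\Omega_n\le b\Omega}P_n\;\sim\;\gamma\left(\oint_{\partial D}J_\nu^2N_2^{3-d}\,dS\right)\int_\Omega^{b\Omega}\Omega'^{\,d-4}\,d\Omega'\qquad(\Omega\to\infty). \tag{36}
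> $$

In terms of the locally measured frequency $\lambda=\Omega/N_2$, each wall element contributes $\gamma J_\nu^2\lambda^{d-4}\,d\lambda\,dS$. This has three consequences.

1. The mass and the curvature of the wall do not enter at leading order.
2. For $d=1$ and a start from rest, $N_2^2J_\nu^2=a^2$ at both ends. The two ends give $a^2/(10\pi^2\Omega^3)$, which explains why the spectral density in Eq. (1) does not depend on $L$.
3. The total number of quanta is finite for $d\le2$. The number below $\Omega$ is asymptotic to $\gamma\mathcal A\ln\Omega$ for $d=3$, and to $\gamma\mathcal A\,\Omega^{d-3}/(d-3)$ for $d>3$.

By Shale's theorem [17], the two Fock representations are unitarily equivalent exactly when $\sum_nP_n<\infty$. They are therefore equivalent if and only if $d\le2$. This extends the perturbative conclusion of [4] to finite accelerations and arbitrary smooth shapes.

## 6 Excitation of Individual Modes

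The surface law sums over a band of modes. We now consider single modes, writing $\Omega=\Omega_n$. Sections 6.1–6.3 concern the Dirichlet field in a smooth cavity.

### 6.1 The Dirichlet spectrum at large $n$

We use Rellich's method for boundary estimates [18]. Suppose $\chi$ vanishes on the wall and $(\Delta+\lambda_2^2)\chi=h$. Multiply by $\mathbf V\cdot\nabla\chi$, where $\mathbf V$ is a smooth extension of $\boldsymbol\nu$, and integrate. This gives

$$
\oint(\partial_\nu\chi)^2\le C\big(\|\nabla\chi\|^2+\Omega^2\|\chi\|^2+\|h\|^2\big). \tag{37}
$$

Equation (5) and elliptic regularity give $\|A_2\|_{H^j}\le C\Omega^{j-1/2}$ for $j=0,1,2$. Apply Eq. (37) first to $\chi=A_2$, for which $h=\mu^2A_2-\mathbf a_2\cdot\nabla A_2$. Then apply it to $\chi=\mathbf U\cdot\nabla A_2$, with $\mathbf U$ smooth and tangent to the wall, for which $\|h\|\le C\Omega^{3/2}$. For the wall function $f=J_\nu\,\partial_\nu A_2$, we obtain

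$$
\oint(\partial_\nu A_2)^2\le C\Omega,\qquad \|f\|^2\le C\Omega,\qquad \|\nabla_{\partial D}f\|^2\le C\Omega^3. \tag{38}
$$

In Eq. (29), put $u=\tau+\sigma$. Replace the normal component of $G_1$ by $W_{\rm D}$ at time $u$ and distance $r$. Also replace $e^{-\Omega u_2}$ by $e^{-\lambda_2(x)u}$. The kernel acting on $f$ becomes $\mathcal K(\lambda_2(x),r)$, where

$$
\mathcal K(\lambda,r)=\frac1{60|S^d|}\int_0^\infty\frac{u^5e^{-\lambda u}\,du}{(u^2+r^2)^{(d+1)/2}}. \tag{39}
$$

By Eq. (28), the error in the kernel is at most $C\int u^5e^{-c\Omega u}(u+r)^{-d}du$.

We have $\oint(u+r)^{-d}dS\le C/u$ and $\oint(u+r)^{-d-1}dS\le C/u^2$. Schur's test therefore bounds the error operator by $C\Omega^{-5}$ and the main operator by $C\Omega^{-4}$. With Eq. (38), it follows that $P_n^w=O(\Omega^{-3})$, and that the replacement changes it by $O(\Omega^{-4})$. Equation (21) now gives

$$
P_n=\oint\!\!\oint f(x)\,\mathcal K\big(\lambda_2(x),|x-y|\big)\,f(y)\,dS_xdS_y+O(\Omega_n^{-7/2}). \tag{40}
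$$

In particular, $P_n\le C\Omega_n^{-3}$ for all $n$.

### 6.2 From $a_i$ to $a_f$ in one dimension

Take $D=(0,L)$, $g_1=a_i$ and $g_2=a_f$. The final optical length is $l=\ln(1+a_fL)/a_f$, with $l=L$ if $a_f=0$.

In the coordinate $x_*=\int dx/N_2$, the mode equation is a regular Sturm–Liouville problem with potential $\mu^2N_2^2$. Hence $\Omega_n=n\pi/l+O(1/n)$, and at each wall

$$
(\partial_\nu A_2)^2=\frac{\Omega_n}{lN_2^2}\big(1+O(1/n)\big).
$$

Also $\mathcal K(\lambda,0)=1/(20\pi\lambda^4)$, $\mathcal K(\lambda,L)=O(\lambda^{-6})$, and $N_2J=(a_f-a_i)/N_1$. Equation (40) becomes

$$
P_n=\frac{(a_f-a_i)^2\,l^2}{20\pi^4n^3}\left[1+\frac1{(1+a_iL)^2}\right]+O(n^{-7/2}). \tag{41}
$$

For $a_i=0$ this is the first formula in Eq. (1), now with an error estimate and for any mass.

### 6.3 A lower bound for every high mode

Assume $\mathbf g_2\neq0$ and that $\mathbf g_1$ is collinear with it. This includes a start from rest. Then $\mathbf J=(\mathbf g_2-\mathbf g_1)/(N_1N_2)$.

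Equations (10) are also solved by $(-E_2,B_2)$ with local frequency $-\lambda_2$. Use this solution as the first mode in Eq. (14), with the same redshift factor $N_2$. The result is $\nabla\cdot(N_2\mathsf T)=-\mathbf g_2|\Psi_2|^2$, and hence

$$
\oint N_2(\partial_\nu A_2)^2\,\boldsymbol\nu\,dS=-\mathbf g_2\int_D|\Psi_2|^2. \tag{42}
$$

Physically, the walls must support the weight of each quantum.

Since $\int N_2|\Psi_2|^2=\Omega$, Eq. (42) implies $\oint|J_\nu|(\partial_\nu A_2)^2\ge c\Omega$. Cauchy–Schwarz and Eq. (38) then give

$$
\|f\|^2\ge c\Omega,\qquad \|\nabla_{\partial D}f\|^2\le C\Omega^2\|f\|^2. \tag{43}
$$

It remains to bound the quadratic form in Eq. (40) from below. The case $d=1$ is settled by Eq. (41), so let $d\ge2$.

Choose smooth functions $\chi_i$ on the wall, with $\sum_i\chi_i^2=1$ and supports of diameter at most $\eta$. Since $|1-\sum_i\chi_i(x)\chi_i(y)|\le C_\eta r$, replacing the form by its sum over the functions $\chi_if$ costs at most $C_\eta\Omega^{-5}\|f\|^2$.

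Next project each patch onto a tangent plane and freeze $\lambda_2$. This changes distances, areas and $\lambda_2$ by factors $1+O(\eta)$. Because

$$
|\lambda\partial_\lambda\mathcal K|+|r\partial_r\mathcal K|\le C\mathcal K(\lambda/2,r),
$$

the total cost is at most $C\eta\,\Omega^{-4}\|f\|^2$.

On a plane, Eq. (23) shows that $\mathcal K$ is the Fourier multiplier

$$
\tilde{\mathcal K}(\lambda,k)=\int_0^\infty\frac{q^2\,dq}{\pi\lambda_1(\lambda_1+\lambda)^6}\ge\frac{c}{(\lambda+k)^4},\qquad \lambda_1=\sqrt{q^2+k^2}.
$$

The inequality follows by keeping only $\lambda+k\le q\le2(\lambda+k)$. Thus, for any $M\ge1$,

$$
\tilde{\mathcal K}\ge\frac{c}{(M\Omega)^4}\left(1-\frac{k^2}{(M\Omega)^2}\right).
$$

By Eq. (43), the quadratic form is at least

$$
\Omega^{-4}\|f\|^2\left(cM^{-4}-CM^{-6}-C\eta-C_\eta/\Omega\right).
$$

Choose $M$ large, then $\eta$ small, and finally $\Omega$ large. Together with Eq. (40), this proves the following.

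> **Inverse-cube law for each mode.** For the Dirichlet field in any smooth cavity, with $\mathbf g_2\neq0$ and $\mathbf g_1\neq\mathbf g_2$ collinear with it,
> $$
> c\,\Omega_n^{-3}\le P_n\le C\,\Omega_n^{-3} \tag{44}
> $$
> for all sufficiently large $n$, in every dimension and for every mass.

### 6.4 Grazing Neumann and TM modes

The upper bound in Eq. (44) fails for the other fields. Consider a box in $d\ge2$ that starts from rest with acceleration $a>0$ along $0\le x\le L$.

A Neumann mode has the form $A_2=v(x_*)\,\Phi/\sqrt{2\Omega}$, where $\Phi$ is a normalized transverse eigenfunction with wave number $k$. With $\kappa^2=k^2+\mu^2$ and $l=\ln(1+aL)/a$,

$$
-v''+\kappa^2e^{2ax_*}v=\Omega^2v,\qquad v'(0)=v'(l)=0,\qquad \int_0^lv^2\,dx_*=1. \tag{45}
$$

The TM modes reduce to the same problem with $\kappa=k$ [4]. Explicitly, take $\Phi$ to vanish on the side walls. Then

$$
E=\frac{kv\,\Phi\,\hat{\mathbf x}+k^{-1}(\partial_xv)\nabla\Phi}{\sqrt{2\Omega}},\qquad B=\frac{\lambda v\,\nabla\Phi\times\hat{\mathbf x}}{k\sqrt{2\Omega}}.
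$$

For both fields, the integral of $\Psi_1\cdot\Psi_2$ over an end face vanishes unless the modes have the same transverse function and polarization. In that case it equals

$$
\frac{(\lambda_1\lambda_2+\kappa^2)\,v_1v_2}{2\sqrt{\omega\Omega}}.
$$

Fix the $j$-th longitudinal mode and let $\kappa\to\infty$. Put $\xi=(2a\kappa^2)^{1/3}x_*$ and $\epsilon=(2a/\kappa)^{2/3}$. After subtracting $\kappa^2$ and rescaling, the operator in Eq. (45) is

$$
-\partial_\xi^2+\frac{e^{\epsilon\xi}-1}{\epsilon},
$$

on an interval whose length tends to infinity. The potential is at least $\xi$ and converges locally uniformly to $\xi$.

By min–max, the upper limit of the $j$-th eigenvalue is at most $z_j$, where $-z_j$ is the $j$-th zero of $\mathrm{Ai}'$. The rescaled normalized eigenfunctions $\tilde v$ therefore have bounded $\int(\tilde v'^2+\xi\tilde v^2)d\xi$. This makes them precompact in $L^2$ and locally uniformly, and forces their values at the far end to zero. Limits of the first $j$ eigenfunctions are orthonormal Neumann eigenfunctions of $-\partial_\xi^2+\xi$, with eigenvalues at most $z_j$. Hence the $j$-th converges, up to sign, to the normalized function $\mathrm{Ai}(\xi-z_j)$.

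Using $\int_0^\infty\mathrm{Ai}(\xi-z_j)^2d\xi=z_j\,\mathrm{Ai}(-z_j)^2$, we obtain

$$
\Omega\sim\kappa,\qquad v(0)^2\sim\frac{(2a\Omega^2)^{1/3}}{z_j},\qquad v(l)^2=o(\Omega^{2/3}). \tag{46}
$$

The initial longitudinal modes are cosines, with $q=m\pi/L$ and $\omega=\sqrt{q^2+\kappa^2}$. The contribution of the face $x=0$ to $P^w$ is a Riemann sum, asymptotic to

$$
\frac{a^2v(0)^2}{2\Omega}\int_0^\infty\frac{dq}{\pi\omega}\,\frac{(\omega\Omega+\kappa^2)^2}{(\omega+\Omega)^6}\sim\frac{a^2v(0)^2}{2\pi\Omega^3}\int_0^\infty\frac{d\theta}{(1+\cosh\theta)^4}=\frac{a^2v(0)^2}{35\pi\Omega^3}. \tag{47}
$$

The other face contributes $O(v(l)^2\Omega^{-3})$, and the remainder contributes $O(\Omega^{-4})$ by Eq. (21). Both are of lower order, and so are the cross terms by Cauchy–Schwarz. We conclude:

> **Grazing-mode law.** For the $j$-th Neumann or TM mode of a box starting from rest, as the transverse wave number tends to infinity,
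> $$
> P\sim\frac{2^{1/3}}{35\pi z_j}\left(\frac a\Omega\right)^{7/3}. \tag{48}
> $$

The acceleration confines these modes to a layer of thickness $(a\Omega^2)^{-1/3}$ at the trailing wall. The enhancement of their wall values has the same exponent as Tataru's sharp bound for Neumann eigenfunctions [19].

At order $a^2$ one would instead insert the inertial value $v(0)^2\le2/L$ in Eq. (47) and find $O(\Omega^{-3})$. The small-acceleration and high-frequency limits therefore do not commute. A different nonperturbative effect for grazing TM waves, at an oscillating mirror, was found in [20].

## 7 Photon Counts in Three Dimensions

For a perfectly conducting cavity, Eq. (36) gives the high-frequency photon number per logarithmic frequency interval as

$$
\frac{d\mathcal N}{d\ln\Omega}\simeq\frac1{30\pi^3}\oint_{\partial D}J_\nu^2\,dS. \tag{49}
$$

For a box with end faces $L_Y\times L_Z$ that starts from rest, this equals

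$$
\frac{a^2L_YL_Z}{30\pi^3}\left[1+\frac1{(1+aL)^2}\right]. \tag{50}
$$

For $aL\ll1$ the coefficient of $a^2L_YL_Z$ is $1/(15\pi^3)$, which replaces the estimate $1/(10\pi^4)$ of [5]. At finite acceleration, the spectrum depends on $L$ through the smaller proper acceleration of the leading wall.

For a sphere of radius $R$ whose centre starts from rest with acceleration $a<1/R$, we have $J_\nu=a\cos\theta/(1+aR\cos\theta)$. Equation (49) becomes

$$
\frac{2}{15\pi^2}\left[1+\frac1{1-a^2R^2}-\frac{2\operatorname{artanh}(aR)}{aR}\right]. \tag{51}
$$

The laboratory signal remains very small. A normal jump of $10^6\,\mathrm{m\,s^{-2}}$ over $1\,\mathrm m^2$ of wall gives about $10^{-25}$ photons per logarithmic frequency interval.

## 8 Discussion

We have shown that the high-frequency excitations of a suddenly accelerated cavity are controlled by its walls. Energy and momentum conservation reduce the exact Bogoliubov coefficients to a pressure integral, with the uniform remainder (21). The short-distance correlations of that pressure then give the surface law (36).

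The inverse-cube spectrum of Shah and Kolekar generalizes in two ways. Summed over a band, it becomes a density proportional to $\Omega^{d-4}$. For individual Dirichlet modes, the exponent $-3$ survives in every dimension. The agreement between Dirichlet and Neumann spectra is special to one dimension: in three dimensions the band counts differ by a factor of eleven, and grazing modes have a different exponent.

The results assume perfect walls and an instantaneous change of acceleration. A finite switching time or a finite transparency frequency is expected to cut off the logarithm in three dimensions, but we have not analysed either effect. The bound (21) for a start from rest stays uniform as a wall approaches the horizon. The error constants in Sections 4–6 need not, so the crossover to a thermal spectrum in that limit requires a separate calculation.
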